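\documentclass[aps,prd,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Anisotropy dissipation on an inflating brane with a dynamical bulk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a Bianchi~I brane carrying a scalar field, using the nonlinear 5-dimensional Einstein equations and no ansatz for the bulk Weyl term. The potential is any non-negative function, and the initial data are smooth, of arbitrary size, and of non-negative bulk mass. We prove that an expanding brane expands forever, that no bulk singularity forms within its view, and that its shear is at most an explicit constant times $a^{-2}$. A field rolling down its potential produces more e-folds than on the isotropic brane. When the density settles rapidly enough to a positive constant, the shear is $c\,a^{-\gamma}+o(a^{-3})$. The exponent lies strictly between $5/2$ and $3$, and is fixed by the Hubble rate in units of the anti de Sitter radius. The $a^{-3}$ law given by the usual closure of the brane equations is then impossible for nonzero shear.
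\end{abstract}

\maketitle

\section{Introduction}

The microwave background is isotropic to high accuracy, and one would like to explain this without assuming it initially. In general relativity, Wald's theorem~\cite{wald} does so for homogeneous models: a positive cosmological constant drives the shear $\sigma$ to zero. For Bianchi type~I the decay law is $\sigma\propto a^{-3}$, where $a$ is the mean scale factor.

On a Randall--Sundrum brane~\cite{rs} the question is harder, because the induced field equations~\cite{sms} do not close. They contain a nonlocal energy density ${\cal U}$ and a nonlocal stress ${\cal P}_{\mu\nu}$, and only the bulk can determine the latter. Maartens, Sahni and Saini~\cite{mss} set ${\cal U}=0$. They obtained $\sigma\propto a^{-3}$ and found numerically that anisotropy enhances inflation. They left open whether a physical bulk supports this solution.

Later work on the brane equations also prescribes the Weyl term. Santos, Vernizzi and Ferreira~\cite{svf} extended Wald's theorem under the assumption that ${\cal U}\geq0$ at all times. With the closure $\sigma^{\mu\nu}{\cal P}_{\mu\nu}=0$ (see also~\cite{top}) they found that ${\cal U}<0$ can cause recollapse. Other prescriptions slow down isotropization~\cite{bm} or prevent it~\cite{acl}. The known exact bulk solutions~\cite{frolov,cmms,flsz,npk} require special brane matter: pure tension, anisotropic stress, or a fluid dictated by the geometry.

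Here we treat the brane and the bulk together as an initial value problem. We assume that a quasi-local bulk mass is non-negative on the initial surface. This allows any initial shear and both signs of ${\cal U}$. We prove that:
(i)~for every potential $V\geq0$ the solution is global, the brane never recollapses, and the shear obeys the explicit bound~(\ref{main1});
(ii)~anisotropy strictly increases the number of e-folds of a rolling field, Eq.~(\ref{main2});
(iii)~on a brane approaching de Sitter space as in Eq.~(\ref{hyp}), the shear follows the law~(\ref{main3}), with an exponent between $5/2$ and $3$.
The first two results establish the qualitative picture of inflation in~\cite{mss} without a closure. The third replaces its decay law.

Several tools are borrowed. The quasi-local mass was identified with the dark radiation of an isotropic brane in~\cite{ms}, and its balance equations in an anisotropic bulk appear in~\cite{flsz}. Its use in null coordinates to control a solution comes from work on gravitational collapse~\cite{chr,dh,hs}. Null data ending on a horizon are familiar in numerical holography~\cite{cy}. Linear quasinormal modes of de Sitter branes were studied in~\cite{jglt} and found to be purely damped. The thin-brane frequencies reported there depend on the Hubble rate alone, whereas our exponent also depends on the bulk curvature.

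\section{Brane and bulk dynamics}

The bulk satisfies $\widetilde R_{AB}=-4\ell^{-2}\widetilde g_{AB}$ and is mirror symmetric about a brane of tension $\lambda$. We take $\widetilde\kappa^2\lambda=6/\ell$, so that the 4-dimensional coupling is $\kappa^2=6/\lambda\ell^2$. A positive cosmological constant on the brane may be included in the potential. The brane carries a homogeneous scalar field with a smooth potential $V\geq0$:
\begin{equation}\label{kg}
\ddot\phi+3H\dot\phi+V'=0,\qquad \rho=\tfrac12\dot\phi^2+V,\qquad p=\tfrac12\dot\phi^2-V .
\end{equation}

A bulk with diagonal Bianchi~I symmetry has the metric
\begin{equation}\label{metric}
\widetilde g=-e^{\omega}du\,dv+r^2\sum_{i=1}^3e^{2\beta_i}(dx^i)^2,\qquad \sum_i\beta_i=0,
\end{equation}
where $\omega$, $r$ and $\beta=(\beta_1,\beta_2,\beta_3)$ depend on $u$ and $v$. Coordinate subscripts denote partial derivatives. The field equations consist of the wave equations
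\begin{gather}
(r^2r_u)_v=(r^2r_v)_u=-e^\omega r^3/\ell^2,\label{er}\\
(r^{3/2}\beta_u)_v=-\tfrac32r^{1/2}r_u\beta_v\quad\Longleftrightarrow\quad
(r^{3/2}\beta_v)_u=-\tfrac32r^{1/2}r_v\beta_u,\label{eb}\\
\omega_{uv}=6r_ur_v/r^2+e^\omega/\ell^2-\beta_u\cdot\beta_v,\label{eo}
\end{gather}
and the constraints
\begin{equation}\label{con}
C^-\equiv r_{uu}-\omega_ur_u+\tfrac13r|\beta_u|^2=0,\qquad
C^+\equiv r_{vv}-\omega_vr_v+\tfrac13r|\beta_v|^2=0 .
\end{equation}

We place the brane at $u=v$ and the bulk in $u>v$. Rays of constant $v$ leave the brane, and rays of constant $u$ run towards it. On the brane $dt=e^{\omega/2}du$, $a=r$, $H=\dot a/a$ and $\sigma=\dot\beta$, so that $|\sigma|^2=\sigma^{\mu\nu}\sigma_{\mu\nu}$. With the outward normal $n=e^{-\omega/2}(\partial_v-\partial_u)$, the junction conditions are
\begin{equation}\label{jc}
n(r)=Kr,\quad n(\beta)=0,\quad n(\omega)=2L,\qquad
K=\frac{\lambda+\rho}{\lambda\ell},\quad L=\frac{\lambda-2\rho-3p}{\lambda\ell}.
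\end{equation}

The quasi-local mass is
\begin{equation}\label{mass}
M=r^4/\ell^2+4e^{-\omega}r^2r_ur_v .
\end{equation}
Writing $z=1/r$, we find from Eqs.~(\ref{er}) and (\ref{con}) that
\begin{equation}\label{dm}
M_u=-\tfrac43e^{-\omega}r^3r_v|\beta_u|^2,\qquad
M_v=-\tfrac43e^{-\omega}r^3r_u|\beta_v|^2,\qquad
z_{uv}=e^\omega Mz^5 .
\end{equation}
On the brane, Eqs.~(\ref{jc})--(\ref{dm}) give
\begin{equation}\label{fr}
H^2=K^2-\frac1{\ell^2}+\frac M{a^4}
=\frac{\kappa^2}3\rho\Big(1+\frac\rho{2\lambda}\Big)+\frac M{a^4},\qquad
\dot M=-\tfrac13Ha^4|\sigma|^2 .
\end{equation}
In the notation of~\cite{mss}, $M/a^4=|\sigma|^2/6+2{\cal U}/\kappa^2\lambda$.

We give data on the ray $v=0$, setting $\omega=0$ there so that $u=s$ is an affine parameter. The data are a smooth function $\beta_0(s)$ for $s\geq0$, and brane values $\phi_0$, $\dot\phi_0$, $H_0$, with $\rho_0>0$, $H_0>0$ and $a_0=1$. Equations~(\ref{er}), (\ref{con}) and (\ref{jc}) then fix
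\begin{equation}\label{data}
r''=-\tfrac13|\beta_0'|^2r,\quad r(0)=1,\quad r'(0)=\tfrac12(H_0-K_0),\qquad
r^2r_v=\tfrac12(H_0+K_0)-\frac1{\ell^2}\int_0^sr^3ds .
\end{equation}
If $r$ stays positive, it is concave and hence nondecreasing, so $r^2r_v$ reaches zero. Thus there is a first point $s_1<\infty$ at which $r$ or $r^2r_v$ vanishes, and we end the ray there.

We call the data \emph{regular} if $r^2r_v=0$ at $s_1$. The ray then ends on the apparent horizon of a black brane or, if also $r(s_1)=0$, on the analogue of the Poincar\'e horizon. In this case $M(s_1)=r^4/\ell^2\geq0$. Otherwise $r(s_1)=0$, $r'(s_1)<0$ and $M(s_1)<0$, as at the naked singularity of negative-mass Schwarzschild--AdS. Since $M$ is nonincreasing along the ray, \emph{the data are regular if and only if $M\geq0$ on the ray}.

Any brane values with initial mass $M_0>0$, and any initial shear $\sigma_0$, belong to regular data. It suffices to take $\beta_0'(0)=\sigma_0/2$ and to cut $\beta_0'$ off over an interval so short that $M$ stays positive.

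Local existence is standard for semilinear hyperbolic systems in two variables~\cite{ch}. One integrates Eqs.~(\ref{er})--(\ref{eo}) for the $u$-derivatives starting from $v=0$, and for the $v$-derivatives starting from the brane, where Eq.~(\ref{jc}) supplies their values. Together with Eq.~(\ref{kg}) this is a Volterra system. Picard iteration gives a unique smooth solution, depending continuously on the data, in a maximal triangle $0\leq v\leq u<s_*\leq s_1$. If $s_*<s_1$, then one of $\ln r$, $\omega$, $\beta$, $\phi$ or their first derivatives is unbounded.

The constraints propagate. Equations~(\ref{er})--(\ref{eo}) imply $(r^2C^-)_v=0=(r^2C^+)_u$. Initially $C^-=0$, and on the brane $C^+-C^-=e^\omega r[\dot K+H(K-L)]$, which vanishes by Eq.~(\ref{kg}).

\section{Evolution of the anisotropic brane}

From now on the data are regular. We relabel both $u$ and $v$ by proper time on the brane. Then $ds/du=e^{\omega(u,0)}$, and on the brane
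\begin{equation}\label{bv}
\omega=0,\quad \omega_v=-\omega_u=L,\quad r_v=\tfrac12a(H+K),\quad r_u=\tfrac12a(H-K),\quad \beta_u=\beta_v=\tfrac12\sigma .
\end{equation}

Consider the triangle up to the first zero of $H$, if there is one. By Eq.~(\ref{con}), $e^{-\omega}r_v$ is nonincreasing in $v$, so it is at least its value on the brane. Since $K\geq1/\ell$,
\begin{equation}\label{A}
0<e^\omega\leq2\ell\,r_v/a(u).
\end{equation}
Hence $M_u\leq0$. As $\dot M\leq0$ on the brane, $M\leq M_0$ everywhere.

Next follow a ray of constant $u$. By Eq.~(\ref{er}), $r_u$ can change sign only from positive to negative. While $r_u\geq0$, the mass is nonincreasing, but it is positive by Eq.~(\ref{mass}). When $r_u<0$ it is nondecreasing, starting either from a positive value or from its value at $v=0$. Therefore
\begin{equation}\label{B}
0\leq M\leq M_0,\qquad \int_0^u|M_v|\,dv\leq2M_0 .
\end{equation}
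Also $-6H\rho\leq\dot\rho\leq0$, so $\rho_0a^{-6}\leq\rho\leq\rho_0$. Equation~(\ref{fr}) now gives $\kappa^2\rho_0/3a^6\leq H^2\leq H_0^2$. Thus $H$ has no zero, these bounds hold in the whole triangle, and $a^3$ grows at least linearly in $t$.

The sign of $M$ also keeps $r$ away from zero. By Eq.~(\ref{dm}), $z_u$ is nondecreasing in $v$. On the brane it equals $(K-H)/2a$, which is at most $1/2\ell a$ because $K^2-H^2\leq\ell^{-2}$. If $z_u<0$ at $v=0$, then $r'(s)>0$, so $r\geq1$ there by concavity. Equations~(\ref{A}) and (\ref{mass}) then give $-z_u=r'e^\omega/r^2\leq2\ell r'r_v/r^2a\leq\ell M_0/2a$. With $Z=\max(1,\ell^2M_0)$, we conclude that
\begin{equation}\label{C}
|z_u|\leq\frac Z{2\ell a(u)},\qquad
\frac1{a(u)}\leq z(u,v)\leq\frac1{a(v)}+\frac1{2\ell}\int_v^u\frac{dt}a .
\end{equation}

We can now estimate the anisotropy. By the Cauchy--Schwarz inequality and Eqs.~(\ref{dm}) and (\ref{A})--(\ref{C}),
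\[
\Big(\int_0^vr^{1/2}|r_u||\beta_v|\,dv\Big)^2
\leq\frac34\int_0^v|M_v|\,dv\int_0^v|z_u|e^\omega dv
\leq\frac{3M_0}2\,\frac{Z\,r(u,v)}{a(u)^2}.
\]
At $v=0$, Eq.~(\ref{A}) gives $r^{3/2}|\beta_u|\leq D/a(u)$, where
\[
D=\sup_{0\leq s<s_1}2\ell\,r^{3/2}r_v|\beta_0'|
\]
is computed from the data. It is finite even if $r(s_1)=0$, since then $r_v=O(r^2)$ by Eq.~(\ref{data}). Integrating the first form of Eq.~(\ref{eb}), we obtain
\begin{equation}\label{E}
r^{3/2}|\beta_u|\leq\frac{D+2\sqrt{ZM_0\,r}}{a(u)} .
\end{equation}

Suppose that the maximal triangle contained only a finite span of brane time. Then $a$, $\phi$, $\dot\phi$, $H$, $K$ and $L$ are bounded. Equations~(\ref{C}) and (\ref{E}) bound $\ln r$, $r_u$ and $\beta_u$. Since $r^2r_v$ is positive and decreases in $u$, $r_v$ is bounded, and so is $e^\omega$ by Eq.~(\ref{A}). Integrating the second form of Eq.~(\ref{eb}) from the brane bounds $\beta_v$. The right side of Eq.~(\ref{eo}) is then bounded, and integration from the values~(\ref{bv}) bounds $\omega_u$, $\omega_v$ and $\omega$.

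In particular $\ln(ds/du)$ and its derivative are bounded, so all these bounds hold in the original coordinates too. This excludes $s_*<s_1$. It also excludes $s_*=s_1$, because Eqs.~(\ref{A}) and (\ref{C}) keep $r^2r_v$ away from zero. Evaluating Eq.~(\ref{E}) on the brane, we arrive at our first result.

\emph{For any $V\geq0$ and any regular data, the solution is smooth for all $0\leq v\leq u<\infty$, that is, in the entire past of the brane above the initial ray. For all $t\geq0$,}
\begin{equation}\label{main1}
H>0,\qquad 0\leq H^2-\frac{\kappa^2}3\rho\Big(1+\frac\rho{2\lambda}\Big)\leq\frac{M_0}{a^4},\qquad
|\sigma|\leq\frac{4\sqrt{ZM_0}}{a^2}+\frac{2D}{a^{5/2}} .
\end{equation}

\section{Inflation with an anisotropic bulk}

Differentiating Eq.~(\ref{fr}) gives $\ddot a/a=KL-\ell^{-2}-M/a^4-|\sigma|^2/6$. The brane therefore accelerates precisely when
\begin{equation}
\frac p\rho<-\frac13\,\frac{2\rho+\lambda}{\rho+\lambda}-\frac{6M/a^4+|\sigma|^2}{3\kappa^2\rho(1+\rho/\lambda)} .
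\end{equation}
The first term is the threshold for an isotropic brane~\cite{mwbh}. By Eq.~(\ref{main1}), the numerator of the second is at most $(6M_0+S^2)/a^4$, where $S=4\sqrt{ZM_0}+2D$. Likewise $|\sigma|^2/6H^2\leq S^2/2\kappa^2\rho a^4$. As long as $\rho$ stays above a given positive level, both quantities become small after a number of e-folds that is only logarithmic in $M_0$ and $D$. If $V$ has a positive lower bound, they decay exponentially in $t$. This is a no-hair theorem with no hypothesis on the evolution of the Weyl term.

To compare amounts of expansion, let $\dot\phi_0<0$ and let $V'>0$ on an interval $[\phi_1,\phi_0]$. Put $\Pi=-\dot\phi$. Since $\dot\Pi=V'-3H\Pi$ and $H\leq H_0$, $\Pi$ has a positive lower bound while the field crosses this interval. We may therefore use $x=\phi_0-\phi$ as time:
\begin{equation}\label{pi}
\frac{d\Pi}{dx}=\frac{V'}\Pi-3H .
\end{equation}
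Let $\Pi_{\rm iso}$ describe the isotropic brane in pure anti de Sitter space, with the same $\phi_0$ and $\dot\phi_0$. At equal $(x,\Pi)$, Eqs.~(\ref{fr}) and (\ref{B}) show that $H$ is at least its isotropic value. The comparison theorem for first-order equations gives $\Pi\leq\Pi_{\rm iso}$. If $\beta_0$ is not constant on the ray, then $M_0>0$ by Eq.~(\ref{dm}). The inequality is then strict for small $x>0$, and it remains strict by the same theorem.

By Eq.~(\ref{pi}), the number of e-folds $N=\ln a=\int H\,dx/\Pi$ satisfies
\[
3N=\ln\frac{\Pi_0}\Pi+\int_0^x\frac{V'}{\Pi^2}\,dx .
\]
Both terms increase when $\Pi$ is lowered. Hence, \emph{for all regular anisotropic data with $\dot\phi_0<0$,}
\begin{equation}\label{main2}
|\dot\phi|<|\dot\phi|_{\rm iso}\quad\text{and}\quad N>N_{\rm iso}\qquad\text{at each }\phi\in[\phi_1,\phi_0).
\end{equation}
No slow-roll approximation is involved. The result covers the quadratic potential integrated numerically in~\cite{mss}.

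\section{Late-time shear}

We now assume that
\begin{equation}\label{hyp}
\rho=\rho_\infty+O(a^{-\epsilon}),\qquad \rho_\infty>0,\quad\epsilon>1 .
\end{equation}
This holds for all regular data if $V$ is a positive constant, since then $\dot\phi\propto a^{-3}$. We lower $\epsilon$ if necessary so that $\epsilon<3/2$. By Eq.~(\ref{main1}), $H$ and $K$ approach limits $H_\infty$ and $K_\infty$, with errors $O(a^{-\epsilon})$. Define
\begin{equation}\label{q}
q=\frac{K_\infty-H_\infty}{K_\infty+H_\infty}=\Big(\sqrt{1+\ell^2H_\infty^2}-\ell H_\infty\Big)^2\in(0,1).
\end{equation}
We first reduce Eq.~(\ref{eb}) to the anti de Sitter wave equation with a small source. We then solve for the brane values of $\beta$ by a Mellin transform.

\subsection{The late-time bulk}

For $v\geq v_0$, with $v_0$ large, introduce the null coordinates
\[
X=\int_u^\infty\frac{K-H}a\,dt=\frac{K_\infty-H_\infty}{H_\infty\,a(u)}\big[1+O(a^{-\epsilon})\big],\qquad
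Y=\frac1q\int_v^\infty\frac{K-H}a\,dt .
\]
This region becomes the wedge $0<X\leq qY$, $Y\leq Y_0$. The brane is $X=qY$, and its event horizon is $X=0$. All estimates below are uniform in the wedge.

By Eq.~(\ref{C}), $z=O(Y)$, so we may choose $v_0$ with $\ell^2Mz^4\leq\frac12$. Then $r_u<0$ by Eq.~(\ref{mass}). Hence $z\geq1/a(v)$, and $z$ is comparable to $Y$. In any null coordinates, Eqs.~(\ref{mass}) and (\ref{dm}) give
\begin{equation}\label{g}
e^\omega=\frac{-4\ell^2z_uz_v}{z^2(1-\ell^2Mz^4)},\qquad z_{uv}=-g\,z_uz_v,\qquad g=\frac{4\ell^2Mz^3}{1-\ell^2Mz^4}.
\end{equation}
On the brane $z_X=-\frac12$ and $z_Y=q(K+H)/[2(K-H)]=\frac12+O(Y^\epsilon)$. Integrating from there,
\begin{equation}\label{lz}
\ln(-2z_X)=-\int_{X/q}^Yg\,z_Y\,dY ,
\end{equation}
with a similar formula for $\ln z_Y$. Since $z$ is monotonic on each ray and $g=O(z^3)$, both integrals are $O(Y^4)$. Thus
\begin{equation}\label{zest}
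z_X=-\tfrac12+O(Y^4),\quad z_Y=\tfrac12+O(Y^\epsilon),\quad z=\tfrac12(Y-X)+O(Y^{1+\epsilon}),\quad z_{XY}=O(Y^3).
\end{equation}

Equation~(\ref{E}) gives $\beta_X=O(Y)$. Integrating Eq.~(\ref{eb}) from the brane, where $\beta_Y=q\beta_X$, gives $\beta_Y=O(Y)$, and then $\beta_{XY}=O(1)$. By Eq.~(\ref{dm}), $M_X=O(Y^{-1})$, so $g_X=O(Y^2)$. Differentiating Eq.~(\ref{lz}) now gives $z_{XX}=O(Y^3)$.

We also need to bound $\beta_{XX}$. This is where smoothness of the data at the event horizon enters. Consider the strip $0\leq v\leq v_0\leq u$ in the coordinates $(X,v)$, and put $\hat\omega=\omega+\ln|du/dX|$. In the strip $r\leq r(u,v_0)\leq a(v_0)$, and $r^2r_v$ is at most its value on the brane. Equations~(\ref{A}), (\ref{C}) and (\ref{E}) therefore bound $\ln r$, $r_v$, $e^{\hat\omega}$, $r_X$ and $\beta_X$. Integrating Eqs.~(\ref{eb}) and (\ref{eo}) over the finite range of $X$ bounds $\beta_v$, $\hat\omega_{Xv}$ and $\hat\omega_v$.

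On $v=v_0$, Eq.~(\ref{g}) and the wedge estimates bound $\hat\omega$ and $\hat\omega_X$. These are then bounded throughout the strip, and so is $r_{XX}$ by Eq.~(\ref{con}). On $v=0$ we have $ds/dX=-e^{\hat\omega}$, so $\beta_{XX}=\beta_0''s_X^2+\beta_0's_{XX}$ is bounded there. The $X$-derivative of Eq.~(\ref{eb}),
\[
\partial_v\partial_X(r^{3/2}\beta_X)=-\tfrac32\,\partial_X(r^{1/2}r_X\beta_v),
\]
has a bounded right side, and carries this bound to $v=v_0$. In the wedge, the same equation with $Y$ in place of $v$ has a right side that is $O(Y^{-5/2})$. Integration from $Y_0$ gives $\partial_X(r^{3/2}\beta_X)=O(Y^{-3/2})$, and hence $\beta_{XX}=O(1)$.

Equation~(\ref{eb}) reads $\beta_{XY}=\frac32(z_Y\beta_X+z_X\beta_Y)/z$. By Eq.~(\ref{zest}) and the bound on $z_{XX}$, the coefficients $z_Y/z$ and $-z_X/z$ differ from $1/(Y-X)$ by $O(Y^{\epsilon-1})$. The $X$-derivatives of these differences are $O(Y^{\epsilon-2})$. The nonlinear solution therefore satisfies
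\begin{equation}\label{lin}
\beta_{XY}-\frac32\,\frac{\beta_X-\beta_Y}{Y-X}=f,\qquad |f|+Y|f_X|=O(Y^\epsilon),\qquad
\beta_Y=q\beta_X\ \text{ on }X=qY .
\end{equation}
We multiply $\beta$ by a smooth cutoff $\chi(X+qY)$, equal to $1$ for small argument and to $0$ above $qY_0/2$. This preserves the form of Eq.~(\ref{lin}) and the late-time shear. So we may assume that $\beta$ vanishes near $Y=Y_0$, and extend it by zero.

\subsection{An integral equation on the brane}

For $y>0$, the function $G=[(X-y)(Y-y)]^{3/2}$ solves the wave equation in (\ref{lin}) with $f=0$ in the region $X\geq y$. It vanishes, together with its gradient, at $X=y$. With $w=(Y-X)^{-3}$,
\[
\partial_Y\big[w(G\beta_X-\beta G_X)\big]+\partial_X\big[w(G\beta_Y-\beta G_Y)\big]=2wfG .
\]
Integrate this over $y\leq X\leq qY$. By the boundary condition, the only boundary term is $\int w\beta\,(qG_X-G_Y)\,dY$ along the brane, where
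\[
qG_X-G_Y=\tfrac32(1-q)\,y\,[(X-y)(Y-y)]^{1/2}.
\]
Write $b(X)=\beta(X,X/q)$ and substitute $x=y/X$. This gives
\begin{equation}\label{vol}
\int_0^1b(y/x)\,k(x)\,dx=R(y)\equiv\iint_{y\leq X\leq qY}FG\,dX\,dY,\qquad k(x)=\sqrt{(1-x)(1-qx)},
\end{equation}
where $F=\frac43(1-q)^2q^{-3/2}wf$ obeys $|F|+Y|F_X|=O(Y^{\epsilon-3})$.

Both $b$ and $R$ are bounded and vanish for large argument. Their transforms, defined by $\hat b(\nu)=\int_0^\infty y^{-\nu-1}b\,dy$, exist for ${\rm Re}\,\nu<0$ and satisfy
\begin{equation}\label{mel}
I(\nu)\,\hat b(\nu)=\hat R(\nu),\qquad I(\nu)=\int_0^1x^{-\nu}k(x)\,dx .
\end{equation}

\subsection{The decay exponent}

Let $k_n$, $d_n$ and $h_n$ be the Taylor coefficients of $k(x)$, $(1-x)^{1/2}$ and $(1-x)^{3/2}$, and let $B$ be the Euler beta function. The meromorphic continuation of $I$ is
\begin{equation}\label{I}
I(\nu)=\sum_{n\geq0}\frac{k_n}{n+1-\nu}=\sum_{n\geq0}d_nq^nB(n+1-\nu,\tfrac32)
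=B(1-\nu,\tfrac32)\,{}_2F_1(-\tfrac12,1-\nu;\tfrac52-\nu;q).
\end{equation}
We have $k_0=1$, $k_1=-\frac12(1+q)$ and $k''=-\frac14(1-q)^2k^{-3}$. The Taylor coefficients of $k^{-3}$ are positive, so $k_n<0$ for all $n\geq1$. Moreover $\sum k_n=k(1)=0$. It follows that
\begin{equation}\label{her}
(1-\nu)I(\nu)=\sum_{n\geq1}\frac{n|k_n|}{n+1-\nu}.
\end{equation}
The imaginary part of this sum has the sign of ${\rm Im}\,\nu$. On the real axis the sum is positive for $\nu<2$, and it increases from $-\infty$ to $+\infty$ between consecutive poles. So the zeros of $I$ are real and simple, with exactly one in each of $(2,3)$, $(3,4),\dots$ and no others. Call the first two $\gamma$ and $\gamma_2$.

At $\nu=\frac52$, the $n=0$ term of the second series in Eq.~(\ref{I}) vanishes, and the terms with $n\geq2$ are negative. Thus $I(\frac52)/q$ decreases with $q$. At $q=1$ we have $I=1/[(1-\nu)(2-\nu)]$, so $I(\frac52)\geq\frac43q>0$. The sum~(\ref{her}) is therefore negative at $\frac52$, which shows that $\frac52<\gamma<3$.

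To continue $\hat R$, integrate by parts once in $X$ in Eq.~(\ref{vol}) and expand $(Y-y)^{3/2}$ in powers of $y/Y\leq q$:
\begin{gather*}
R(y)=\sum_nh_n\int_y^{qY_0}(y/X)^n(X-y)^{5/2}m_n(X)\,dX,\\
m_n=\frac25\Big[q^{n-1}Y^{3/2}F\big|_{Y=X/q}-\int_{X/q}^{Y_0}(X/Y)^nY^{3/2}F_X\,dY\Big]=O(q^nX^{\epsilon-3/2}).
\end{gather*}
Therefore
\begin{equation}\label{R}
\hat R(\nu)=\sum_nh_nB(n-\nu,\tfrac72)\,J_n(\nu),\qquad J_n(\nu)=\int_0^{qY_0}X^{7/2-\nu}m_n\,\frac{dX}X .
\end{equation}

Fix $\delta>0$ with $3+\delta<\min(2+\epsilon,\gamma_2)$, and consider the strip $-1\leq{\rm Re}\,\nu\leq3+\delta$. There $J_n$ is holomorphic and $O(q^n)$. By Plancherel's theorem, its $L^2$ norm on each vertical line is also $O(q^n)$. Hence $\hat R$ has at most simple poles, at $\nu=0,1,2,3$.

The transform of $Xb'(X)$ is $\nu\hat R/I$. The factor $\nu$ removes the pole at $0$, and the poles of $I$ remove those at $1$, $2$ and $3$. The only possible pole in the strip is a simple one at $\gamma$.

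As $|{\rm Im}\,\nu|\to\infty$ in the strip, Stirling's formula gives $B(n-\nu,\frac72)=O(|\nu|^{-7/2})$ uniformly in $n$. With dominated convergence in Eq.~(\ref{I}), it also gives $I\sim\Gamma(\frac32)(1-q)^{1/2}(-\nu)^{-3/2}$. Thus
\[
|\nu\hat R/I|\leq{\rm const}\,|\nu|^{-1}\sum_n|h_nJ_n(\nu)| .
\]
This tends to zero uniformly, and it is integrable along vertical lines by the Cauchy--Schwarz inequality. We may therefore move the inversion contour from ${\rm Re}\,\nu=-1$ to ${\rm Re}\,\nu=3+\delta$, obtaining $Xb'={\rm const}\,X^\gamma+O(X^{3+\delta})$.

Finally $\sigma=\dot Xb'=-H_\infty[1+O(a^{-\epsilon})]Xb'$, and $\gamma+\epsilon>3+\delta$. This gives our third result.

\emph{For regular data of any size whose evolution satisfies Eq.~(\ref{hyp}), there are a constant vector $c$ and a number $\delta>0$ such that}
\begin{equation}\label{main3}
\sigma=c\,a^{-\gamma}+O(a^{-3-\delta}).
\end{equation}
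\emph{Here $\gamma$ is the unique root in $(\frac52,3)$ of ${}_2F_1(-\frac12,1-\gamma;\frac52-\gamma;q)=0$, with $q$ given by Eq.~(\ref{q}).}

The limiting values of $\gamma$ follow from Eq.~(\ref{I}). For $q\to0$, the implicit function theorem applied to the second series gives $\gamma=\frac52+\frac34q+O(q^2)$. For $q\to1$, we use $k_2=-\frac18(1-q)^2$ and $\sum_{n\geq2}|k_n|=\frac12(1-q)$ in the first series, and find
\[
\frac{(1-q)^2}{8(3-\gamma)}=\frac1{(\gamma-1)(\gamma-2)}+O(1-q).
\]
Consequently
\begin{equation}\label{lim}
3-\gamma\sim\ell^2H_\infty^2\quad(\ell H_\infty\to0),\qquad
\gamma-\frac52\sim\frac3{16\,\ell^2H_\infty^2}\quad(\ell H_\infty\to\infty).
\end{equation}

\subsection{The amplitude}

It remains to show that $c$ need not vanish. For ${\rm Re}\,\nu<0$, the function
\[
\psi_\nu=\int_Y^\infty y^{\nu-4}[(y-X)(y-Y)]^{3/2}dy=Y^\nu\sum_nh_nB(n-\nu,\tfrac52)(X/Y)^n
\]
solves the wave equation in (\ref{lin}) with $f=0$. On the brane it satisfies $(Y\partial_Y-X\partial_X)\psi_\nu=-\frac32(1-q)Y^\nu I(\nu)$. By analytic continuation, $\psi_\gamma=Y^\gamma\Psi(X/Y)$ is a solution that is smooth across $X=0$ and obeys the boundary condition $\gamma\Psi(q)=2q\Psi'(q)$.

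The function $\Psi$ solves a linear second-order equation that is nonsingular on $(0,1)$, and $\Psi(0)=B(-\gamma,\frac52)\neq0$. Hence $\Psi(q)\neq0$, since otherwise $\Psi'(q)=0$ as well and $\Psi$ would vanish identically.

Take a constant $V>0$ and $\dot\phi_0=0$. The solution with $\beta=0=M$ has $z=\frac12(Y-X)$ exactly. On its initial ray, let $\beta_0=\eta\,\psi_\gamma\,(1,-1,0)$ for $X\geq0$, and cut this off smoothly before $r$ reaches zero. Set $H_0^2=H_\infty^2+A\eta^2$, so that $M_0=A\eta^2$. By Eq.~(\ref{dm}), the mass lost along the ray, divided by $\eta^2$, has a limit independent of $A$ as $\eta\to0$. The data are therefore regular, with $r(s_1)>0$, for a fixed large $A$ and all small $\eta>0$.

For this family $D$, $\sqrt{M_0}$ and the $C^2$ norm of $\beta_0$ are $O(\eta)$. Every bound on $\beta$ and $f$ above then carries a factor $\eta$, while the geometric bounds are uniform in $\eta$. So $|\sigma-c\,a^{-\gamma}|\leq C\eta\,a^{-3-\delta}$ at late times, with $C$ independent of $\eta$.

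As $\eta\to0$, the geometry converges on compact sets. Since Eq.~(\ref{eb}) is linear in $\beta$, the ratio $\beta/\eta$ converges to the mode. Thus $\sigma/\eta\to c_*a^{-\gamma}$ with $c_*\neq0$. It follows that $\limsup_{\eta\to0}|c/\eta-c_*|\leq Ca^{\gamma-3-\delta}$ for every large $a$, and so $c/\eta\to c_*$.

The same argument, combining a locally uniform remainder with convergence on compact sets, shows that $c$ depends continuously on the data near each member of the family. Regularity with $r(s_1)>0$ is an open condition. Hence, \emph{for every constant $V>0$, $c\neq0$ on a nonempty open set of regular data}, and the exponent in Eq.~(\ref{main3}) is sharp.

\section{Conclusions}

The Weyl term cannot be predicted from the brane, but the bulk equations restrict it strongly. The combination of shear and nonlocal energy in the Friedmann equation is a quasi-local mass. If it is non-negative on the initial ray, it remains non-negative and never increases along the brane. This gives global existence, the bound~(\ref{main1}) and the extra e-folds in Eq.~(\ref{main2}). In particular, the recollapse found with a prescribed Weyl term in~\cite{svf} does not occur for regular data.

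The rate of isotropization differs from that of general relativity. The closure ${\cal U}=0$ of~\cite{mss}, and more generally $\sigma^{\mu\nu}{\cal P}_{\mu\nu}=0$, makes $a^3|\sigma|$ constant. By Eq.~(\ref{main3}), $a^3|\sigma|$ tends to infinity if $c\neq0$ and to zero if $c=0$. Under Eq.~(\ref{hyp}), therefore, \emph{no anisotropic brane obeying either closure arises from regular bulk data}. In this setting the question left open in~\cite{mss} has a negative answer.

The warped de Sitter solutions of~\cite{flsz} do have $\sigma\propto a^{-3}$, and they illustrate the obstruction. Their linear limit is $\beta\propto(XY)^{3/2}$, which is not twice differentiable at the horizon $X=0$ (compare~\cite{cg}). For smooth data, Eq.~(\ref{lim}) shows that the exponent $3$ is recovered at low energies, while at high energies the exponent approaches $5/2$.

Our proofs use the symmetry of Eq.~(\ref{metric}), and the exact rate requires Eq.~(\ref{hyp}). We have not shown that data with $c\neq0$ are dense. Since we evolve only to the future, we also leave open whether the quasi-isotropic initial singularity of~\cite{mss} survives in a dynamical bulk.

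\end{document}
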